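\documentclass[a4paper, DIV=12, 11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vsupp}{v-supp}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\setkomafont{title}{\normalfont\Large}
\title{Partitions of unity for continuous valuations on convex functions and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

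\begin{document}
\maketitle

\begin{abstract}
We show that continuous valuations can be localized without losing their invariance. Every continuous, dually epi-translation invariant valuation on convex functions on $\R^n$, and every continuous, translation invariant valuation of degree at most $n$ on convex bodies in $\R^{n+1}$, is the total mass of a continuous, locally determined, distribution-valued valuation with the same invariance. In particular, these valuations admit partitions of unity. Up to a multiple of the volume, every continuous, translation invariant valuation on $\R^{n+1}$ is therefore a sum of $n+2$ valuations coming from convex functions on $\R^n$. If the pieces have to stay in a prescribed open set, there is exactly one obstruction, which is a homology class. Finally, we determine up to homeomorphisms of $\R^n$ which compact sets are supports of valuations of degree $2\le k\le n-1$: they are the sets without isolated points.
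\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General background}
Given a Euclidean vector space $E$ of finite dimension $d$, we write $\K(E)$ for the space of its non-empty compact convex subsets with the Hausdorff metric, and $h_K$ for the support function of $K\in\K(E)$. A function $\varphi:\K(E)\to\R$ is a \emph{valuation} if
\[
\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)
\]
whenever $K\cup L$ is convex. The continuous and translation invariant valuations form a Banach space $\Val(E)$. By McMullen \cite{McMullen}, it is the direct sum of the subspaces $\Val_k(E)$ of valuations that are homogeneous of degree $k=0,\dots,d$. The degrees $0$, $d-1$ and $d$ have classical explicit descriptions, see \cite[Chapter 6]{Schneider}. In the other degrees, most of the theory passes through the dense subspace of smooth valuations, which by the work of Alesker \cite{AleskerIrr,AleskerMan} are given by differential forms.

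Throughout the paper, $V=\R^n$ with $n\ge1$, $W=V\times\R$, and $S$ is the unit sphere of $W$. Let $\Conv(V,\R)$ be the space of finite convex functions on $V$ with the topology of locally uniform convergence. Valuations on it are defined by replacing union and intersection with pointwise maximum and minimum. The space $\VConv(V)$ consists of the continuous valuations that are \emph{dually epi-translation invariant}, that is, unchanged when an affine function is added to the argument. It carries the topology of uniform convergence on compact sets. Such valuations were constructed by Alesker \cite{AleskerMA} and by Colesanti, Ludwig and Mussnig \cite{CLMHessian}, who also proved that $\VConv(V)$ is the direct sum of its homogeneous components $\VConv_k(V)$, $0\le k\le n$ \cite{CLMDecomposition}.

Building on the distributions of Goodey and Weil \cite{GoodeyWeil}, Knoerr \cite{KnoerrSupport} introduced supports in both settings. The \emph{support} $\supp\mu$ of $\mu\in\VConv(V)$ is the smallest closed set $A\subset V$ such that $\mu(f)$ depends only on the germ of $f$ along $A$. It is always compact. The \emph{vertical support} $\vsupp\varphi\subset S$ of $\varphi\in\Val(W)$ is defined in the same way using $h_K$. We write $\VConv_{k,A}(V)$ and $\Val_{k,A}(W)$ for the valuations of degree $k$ whose support is contained in a set $A$. The two settings are linked by
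\[
T(\mu)(K):=\mu(h_K(\cdot,-1)),\qquad P:V\to S,\quad P(x):=\frac{(x,-1)}{|(x,-1)|}.
\]
\begin{theorem}[Knoerr {\cite[Theorem 6.17]{KnoerrSupport}}]\label{thm:T}
For every compact set $A\subset V$, the map $T$ is an isomorphism of Banach spaces from $\VConv_{k,A}(V)$ onto $\Val_{k,P(A)}(W)$.
\end{theorem}
Thus valuations on convex functions account for those valuations on convex bodies that are supported in one open hemisphere. To reach all of $\Val(W)$ in this way, one has to cut a valuation into pieces with small supports. This is easy for a valuation given by a differential form, or by an area measure in the sense of \cite{KnoerrArea}, since such an object can be multiplied by a cutoff function. A general continuous valuation comes with no such object. The closest earlier result is the following, which Hofst\"atter and Knoerr use in their proof of Alesker's Irreducibility Theorem. A valuation is called \emph{polynomial} if $x\mapsto\varphi(K+x)$ is a polynomial whose degree is bounded independently of $K$.
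\begin{theorem}[Hofst\"atter and Knoerr \cite{HofstaetterKnoerr}]\label{thm:HK}
Given an open cover of $S$, every continuous polynomial valuation on $\K(W)$ is a finite sum of continuous polynomial valuations whose vertical supports are subordinate to the cover.
\end{theorem}
Their construction multiplies support functions by cutoff functions, and this destroys translation invariance. They also point out that the volume has no such decomposition into translation invariant pieces. We will see that the volume is the only exception.

\subsection{Results of the present paper}
Our main result is that continuous valuations can be multiplied by $C^2$ functions in a way that preserves continuity, invariance and degree.
\begin{maintheorem}\label{main:localization}
Let $1\le k\le n$.
\begin{enumerate}
\item For every $A\in\K(V)$ there is a continuous bilinear map
$\star:C^2(V)\times\VConv_{k,A}(V)\to\VConv_{k,A}(V)$ such that, for all $\chi$ and $\mu$,
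\[
1\star\mu=\mu,\qquad \supp(\chi\star\mu)\subset\supp\chi .
\]
\item There is a continuous, $\mathrm O(W)$-equivariant bilinear map
$\star:C^2(S)\times\Val_k(W)\to\Val_k(W)$ such that, for all $\chi$ and $\varphi$,
\[
1\star\varphi=\varphi,\qquad \vsupp(\chi\star\varphi)\subset\supp\chi .
\]
\end{enumerate}
\end{maintheorem}
For fixed $\varphi$ and $K$, the functional $\chi\mapsto(\chi\star\varphi)(K)$ is a distribution of order at most two on $S$ with total mass $\varphi(K)$. It is a weakly continuous, translation invariant valuation in $K$, and its restriction to an open set is determined by the restriction of $h_K$ to that set. It is therefore related to $\varphi$ as the $k$-th area measure is related to the $k$-th intrinsic volume. We call it a \emph{local density} of $\varphi$, see Definition \ref{def:density}.

\begin{corollary}\label{cor:partition}
Let $U_1,\dots,U_N$ be an open cover of $S$ and $1\le k\le n$. Every $\varphi\in\Val_k(W)$ is a sum of valuations $\varphi_i\in\Val_{k,U_i}(W)$ that depend linearly and continuously on $\varphi$. In particular, there are rotations $g_1,\dots,g_{n+2}$ of $W$ such that $\Val(W)$ consists exactly of the functionals
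\[
K\mapsto c\vol(K)+\sum_{i=1}^{n+2}\mu_i\big(h_{g_iK}(\cdot,-1)\big),\qquad c\in\R,\quad\mu_i\in\VConv(V).
\]
\end{corollary}
For $k\le n-1$ we also determine all relations between such pieces (Proposition \ref{prop:relations}). They come from the overlaps of pairs of hemispheres, so $\Val_k(W)$ is obtained by gluing copies of $\VConv_k(V)$.

The proof of Theorem \ref{main:localization} in Section \ref{sec:construction} is explicit and does not use the Irreducibility Theorem. We write $\varphi(K)$ as a mixed valuation of $K$ and a segment in a space with one more dimension, and we apply the cutoff to the support function of the \emph{segment}. The body $K$ is left untouched, and so the invariance survives.

In Section \ref{sec:open} we ask when a valuation can be localized without leaving a given open set $U$. This is not always possible. For example, $f\mapsto f(x)+f(-x)-2f(0)$ with $x\neq0$ is not a sum of elements of $\VConv_1(V)$ each supported near one of the three points. The next theorem gives the complete answer. Here $\tilde H$ denotes reduced homology with real coefficients.
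\begin{maintheorem}\label{main:obstruction}
Let $1\le k\le n$. For every open set $U\subset S$ there is a surjective linear map
\[
c_U:\Val_{k,U}(W)\to\tilde H_{k-1}(U)\otimes\Lambda^kW^*,
\]
compatible with inclusions of open sets, such that the following holds for $\varphi\in\Val_{k,U}(W)$.
\begin{enumerate}
\item $\varphi$ has a local density supported in a compact subset of $U$ if and only if $c_U(\varphi)=0$.
\item Let $U=\bigcup_iU_i$ with $U_i$ open. Then $\varphi$ is a finite sum of elements of the spaces $\Val_{k,U_i}(W)$ if and only if $c_U(\varphi)$ lies in the image of $\bigoplus_i\tilde H_{k-1}(U_i)\otimes\Lambda^kW^*$.
\end{enumerate}
\end{maintheorem}
By Theorem \ref{thm:T}, this includes the corresponding statement for $\VConv_k(V)$ and open subsets of $V$.

Finally, it was shown in \cite[Proposition 6.4]{KnoerrSupport} that a single point is never the support of a valuation. In Section \ref{sec:supports} we find all topological restrictions on supports in the intermediate degrees.
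\begin{maintheorem}\label{main:supports}
Let $2\le k\le n-1$. For a non-empty compact set $A\subset V$, the following are equivalent:
\begin{enumerate}
\item $A$ has no isolated points.
\item There are a homeomorphism $h$ of $V$ and $\mu\in\VConv_k(V)$ with $\supp\mu=h(A)$.
\end{enumerate}
In this case $h$ can be chosen arbitrarily close to the identity in the uniform norm.
\end{maintheorem}
In particular, Cantor sets occur as supports in all these degrees. The equivalence fails for $k=1$ and for $k=n$.

These results do not give an explicit classification of the intermediate degrees. Moreover, our densities are distributions, and we make no claim about measure-valued localizations such as those considered by Weil \cite{Weil} and Knoerr \cite{KnoerrArea}.

\section{Valuations and their supports}
In this section $E$ is a Euclidean space of dimension at least two, $S(E)$ is its unit sphere, and $B_R$ is the closed ball of radius $R$ about the origin. We use the norm $\|\varphi\|:=\sup_{K\subset B_1}|\varphi(K)|$. The letter $C$ denotes constants that may change from line to line.

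\subsection{Differences of support functions}
Let $\DC(E)$ be the space of differences of support functions, with the norm
\[
\|G\|_{\DC}:=\inf\{R>0: G=h_L-h_{L'},\ L,L'\subset B_R\}.
\]
For $G\in\DC(E)$, we denote by $\supp G$ the support of $G|_{S(E)}$. Elements of $C^2(S(E))$ are always extended to $0$-homogeneous functions on $E\setminus\{0\}$. The following is a quantitative form of the classical fact that products of differences of convex functions are again of this type, compare \cite{Hartman}.
\begin{lemma}\label{lem:product}
If $b\in C^2(S(E))$ and $G\in\DC(E)$, then $bG\in\DC(E)$ and $\|bG\|_{\DC}\le C\|b\|_{C^2}\|G\|_{\DC}$.
\end{lemma}
\begin{proof}
We may assume that $G=h_L$ with $L\subset B_R$ and, after adding the constant $\|b\|_\infty$, that $b\ge0$. At $z\in S(E)$, the Hessian of a $1$-homogeneous function annihilates $z$, and the Hessian of $|\cdot|$ is the identity on $z^\perp$. Hence, with $a=CR\|b\|_{C^2}$, the function $z\mapsto b(z)\langle x,z\rangle+a|z|$ is convex for every $x\in L$. The supremum of these functions is $bh_L+a|\cdot|$, which is therefore a support function. It is bounded by $R\|b\|_\infty+a$ on $S(E)$.
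\end{proof}
Every $\psi\in\Val_m(E)$, $m\ge1$, has a \emph{polarization}
\[
\bar\psi(K_1,\dots,K_m)=\frac1{m!}\sum_{\emptyset\ne I\subset\{1,\dots,m\}}(-1)^{m-|I|}\,\psi\Big(\sum_{i\in I}K_i\Big).
\]
It is continuous, symmetric and Minkowski linear in each argument, and $\bar\psi(K,\dots,K)=\psi(K)$, see \cite[Section 6.3]{Schneider}. For $\psi\in\Val_{k+1}(E)$ and $G=h_L-h_{L'}$ we set
\[
\delta\psi(M;G):=(k+1)\big(\bar\psi(M,\dots,M,L)-\bar\psi(M,\dots,M,L')\big).
\]
This is well defined and linear in $G$, and $\delta\psi(M;h_L)$ is the coefficient of $r$ in the polynomial $\psi(M+rL)$, $r\ge0$. As $M\mapsto\psi(M+rL)$ is a valuation for every $r\geq 0$, we obtain
\begin{equation}\label{eq:variation}
\delta\psi(\cdot\,;G)\in\Val_k(E),\qquad\|\delta\psi(\cdot\,;G)\|\le C\|\psi\|\,\|G\|_{\DC}.
\end{equation}

\subsection{The vertical support}
\begin{theorem}[\cite{GoodeyWeil}, {\cite[Proposition 3.3]{AleskerMcM}}]\label{thm:GW}
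For $\psi\in\Val_m(E)$, $m\ge1$, there is a unique distribution $\GW(\psi)$ on $S(E)^m$ such that
\[
\GW(\psi)(h_{K_1}\otimes\dots\otimes h_{K_m})=\bar\psi(K_1,\dots,K_m)
\]
for all smooth convex bodies $K_i$ of positive curvature. Its support is contained in the diagonal.
\end{theorem}
By \cite[Lemma 6.13 and Proposition 6.14]{KnoerrSupport}, the support of $\GW(\psi)$ is $\{(u,\dots,u):u\in\vsupp\psi\}$, where $\vsupp\psi$ is the smallest closed set $A\subset S(E)$ such that $\psi(K)=\psi(L)$ whenever $h_K=h_L$ near $A$. In particular, a homogeneous valuation of positive degree with empty vertical support is zero. If $A$ is closed, then so is the subspace $\Val_{m,A}(E)$.

\begin{lemma}\label{lem:locality}
Let $k\ge1$, $\psi\in\Val_{k+1}(E)$ and $G\in\DC(E)$. If $h_M=h_{M'}$ on a neighborhood of $\supp G\cap\vsupp\psi$, then $\delta\psi(M;G)=\delta\psi(M';G)$.
\end{lemma}
\begin{proof}
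By compactness there is $r>0$ such that, on the $r$-neighborhood of any point of $\vsupp\psi$, either $G$ or $h_M-h_{M'}$ vanishes identically. Let $\kappa_j$ be smooth probability densities on $\mathrm{SO}(E)$ whose supports shrink to the identity. For $K\in\K(E)$ define $K_j$ by
\[
h_{K_j}(u)=\frac1j+\int h_K(gu)\kappa_j(g)\,dg,\qquad u\in S(E).
\]
Then $K_j$ is smooth with positive curvature and $K_j\to K$. Write $G=h_L-h_{L'}$ and put $G_j=h_{L_j}-h_{L'_j}$. For large $j$, the alternative above holds for $G_j$ and $h_{M_j}-h_{M'_j}$ with radius $r/2$. Thus $(h_{M_j}^{\otimes k}-h_{M'_j}^{\otimes k})\otimes G_j$ vanishes near the support of $\GW(\psi)$, which gives $\delta\psi(M_j;G_j)=\delta\psi(M'_j;G_j)$. The claim follows from the continuity of $\bar\psi$.
\end{proof}

\begin{definition}\label{def:density}
Let $1\le k\le n$. A \emph{local density} of $\varphi\in\Val_k(W)$ is a bounded linear map $\Psi:C^2(S)\to\Val_k(W)$ with $\Psi(1)=\varphi$ and $\vsupp\Psi(\chi)\subset\supp\chi$ for all $\chi$. It is \emph{supported} in a compact set $A\subset S$ if, in addition, $\vsupp\Psi(\chi)\subset A$ for all $\chi$.
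\end{definition}
\begin{lemma}\label{lem:cut}
If $\varphi$ has a local density supported in $A$ and the open sets $U_i$ cover $A$, then $\varphi$ is a finite sum of elements of the spaces $\Val_{k,U_i}(W)$.
\end{lemma}
\begin{proof}
Take finitely many $\chi_i\in C^\infty(S)$ with $\supp\chi_i\subset U_i$ and $\sum_i\chi_i=1$ near $A$. Then $\Psi(1-\sum_i\chi_i)$ has empty vertical support, so $\varphi=\sum_i\Psi(\chi_i)$.
\end{proof}

\section{Construction of local densities}\label{sec:construction}
\subsection{Slicing in an additional dimension}
For $M\in\K(E\times\R)$ and $\lambda\in\R$ let $M_\lambda:=\{x\in E:(x,\lambda)\in M\}$. Given $\varphi\in\Val(E)$, we put $\varphi(\emptyset)=0$ and
\[
\hat\varphi(M):=\int_\R\varphi(M_\lambda)\,d\lambda .
\]
This is Alesker's exterior product of $\varphi$ with the Lebesgue measure on $\R$, compare \cite[Appendix]{AleskerFourier}. We verify the required properties directly. All cones below contain the origin.
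\begin{lemma}\label{lem:hat}
\begin{enumerate}
\item If $E$ is any Euclidean space and $\varphi\in\Val_k(E)$, then $\hat\varphi\in\Val_{k+1}(E\times\R)$ and $\|\hat\varphi\|\le2\|\varphi\|$.
\item If $\varphi\in\Val_k(W)$ and $\vsupp\varphi$ lies in a closed cone $\Gamma\subset W$, then $\vsupp\hat\varphi\subset\Gamma\times\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $[a,b]$ be the projection of $M$ to $\R$, and let $M^j\to M$. For $\lambda\notin[a,b]$, the slices $M^j_\lambda$ are eventually empty. For $\lambda\in(a,b)$ they converge to $M_\lambda$, since $M$ has points on both sides of the slicing hyperplane \cite[Theorem 1.8.10]{Schneider}. For the same reason $\lambda\mapsto M_\lambda$ is continuous on $(a,b)$. Hence $\hat\varphi$ is well defined, and it is continuous by dominated convergence. The valuation property is checked slice by slice. Invariance and homogeneity follow by a change of variables, and the estimate is immediate.

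2. Assume that $h_M=h_{M'}$ on an open, dilation invariant set $O\supset(\Gamma\times\R)\setminus\{0\}$. There is a neighborhood $N\subset S$ of $\vsupp\varphi$ with $N\times\R\subset O$. Otherwise we would find $(y_j,t_j)\notin O$ with $y_j\to y\in\vsupp\varphi$, and after normalization a subsequence would converge to a unit vector in $\Gamma\times\R$, which is impossible.

Since $(0,\pm1)\in O$, the bodies $M$ and $M'$ have the same projection $[a,b]$. The function $t\mapsto h_M(y,t)$ is the Legendre transform of the lower semi-continuous convex function $\lambda\mapsto-h_{M_\lambda}(y)$ on $[a,b]$, so
\[
h_{M_\lambda}(y)=\inf_{t\in\R}\big(h_M(y,t)-\lambda t\big)\qquad\text{for }\lambda\in[a,b].
\]
Thus $h_{M_\lambda}=h_{M'_\lambda}$ on $N$, and $\varphi(M_\lambda)=\varphi(M'_\lambda)$ for every $\lambda$.
\end{proof}

Fix $e\in S$ and consider the mutually adjoint linear maps
\[
\iota:W\to W\times\R,\quad\iota(x)=(x,\langle x,e\rangle),\qquad\qquad p:W\times\R\to W,\quad p(y,t)=y+te.
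\]
Then $h_{\iota K}=h_K\circ p$ and $\ker p=\R\cdot(-e,1)$. For $1\le k\le n$, $\varphi\in\Val_k(W)$ and $G\in\DC(W\times\R)$ we define
\[
\Theta_G\varphi(K):=\delta\hat\varphi(\iota K;G),\qquad K\in\K(W).
\]
These operators are modeled on the homotopy formulas for currents. For $\xi\in W$, let
\[
G_\xi(y,t):=\max(t-\langle\xi,y\rangle,0)
\]
be the support function of the segment $I_\xi$ joining $0$ and $(-\xi,1)$.
\begin{proposition}\label{prop:theta}
\begin{enumerate}
\item $\Theta_G\varphi$ belongs to $\Val_k(W)$, is bilinear in $(G,\varphi)$, and satisfies $\|\Theta_G\varphi\|\le C\|G\|_{\DC}\|\varphi\|$.
\item $\Theta_{G_\xi}\varphi(K)=\varphi(g_\xi K)$, where $g_\xi x:=x+\langle x,e\rangle\xi$. In particular, $\Theta_{G_0}\varphi=\varphi$.
\item Let $\Gamma$ be a closed cone containing $\vsupp\varphi$, and assume that $\Sigma:=\supp G\cap(\Gamma\times\R)$ does not meet $\ker p$. Then
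\[
\vsupp\Theta_G\varphi\subset\{p(z)/|p(z)|:z\in\Sigma\}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
As $\iota$ is linear and injective, the first claim follows from \eqref{eq:variation} and Lemma \ref{lem:hat}.

For the second claim, let $K\subset B_R$ and $r>2R$. The points of $\iota K+rI_\xi$ are $(x-s\xi,\langle x,e\rangle+s)$ with $x\in K$ and $0\le s\le r$. Therefore
\[
(\iota K+rI_\xi)_\lambda=g_\xi\big(\{x\in K:\lambda-r\le\langle x,e\rangle\le\lambda\}\big)-\lambda\xi .
\]
This is a translate of $g_\xi K$ if $R\le\lambda\le r-R$, and it is empty if $\lambda\notin[-R,r+R]$. For the remaining $\lambda$, which form a set of measure $4R$, it is a translate of a subset of $g_\xi K$. Hence
\[
\hat\varphi(\iota K+rI_\xi)=r\,\varphi(g_\xi K)+O(1)\qquad\text{as }r\to\infty.
\]
The left side is a polynomial in $r$ with linear coefficient $\Theta_{G_\xi}\varphi(K)$, which proves the claim.

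Finally, if $h_K=h_L$ near the compact set in the third claim, then $h_{\iota K}=h_{\iota L}$ near $\Sigma$. By Lemma \ref{lem:hat}, $\Sigma$ contains $\supp G\cap\vsupp\hat\varphi$. Lemma \ref{lem:locality} now gives $\Theta_G\varphi(K)=\Theta_G\varphi(L)$.
\end{proof}

\subsection{Valuations supported in a convex cone}
\begin{proposition}\label{prop:cone}
Let $1\le k\le n$, let $\Gamma\subset W$ be a closed convex cone that is not a linear subspace, and let $A=\Gamma\cap S$. There is a bounded bilinear map $\star:C^2(S)\times\Val_{k,A}(W)\to\Val_{k,A}(W)$ with $1\star\varphi=\varphi$ and $\vsupp(\chi\star\varphi)\subset\supp\chi$.
\end{proposition}
\begin{proof}
Choose $e\in A$ with $-e\notin\Gamma$. Then $\Gamma\times[0,\infty)$ meets $\ker p$ only in the origin. Take a smooth function $\beta$ on $S(W\times\R)$ that equals $1$ near $\Gamma\times[0,\infty)$ and vanishes near $\ker p$, and set
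\[
\chi\star\varphi:=\Theta_G\varphi,\qquad G:=\beta\cdot(\chi\circ p)\cdot G_0 .
\]
Since $\beta$ vanishes near $\ker p$, we have $\|\beta\cdot(\chi\circ p)\|_{C^2}\le C\|\chi\|_{C^2}$. By Lemma \ref{lem:product} and Proposition \ref{prop:theta}, $\star$ is a bounded bilinear map with values in $\Val_k(W)$.

Every point $(y,t)$ of $\supp G\cap(\Gamma\times\R)$ has $t\ge0$, so $p(y,t)=y+te\in\Gamma$. Moreover, $p(y,t)$ is non-zero and its direction lies in $\supp\chi$. Proposition \ref{prop:theta} yields $\vsupp(\chi\star\varphi)\subset A\cap\supp\chi$.

Lastly, $\varphi-1\star\varphi=\Theta_{(1-\beta)G_0}\varphi$. The support of $(1-\beta)G_0$ does not meet $\Gamma\times\R$, so this valuation has empty vertical support and vanishes.
\end{proof}

\subsection{Reduction to hemispheres}
It remains to split an arbitrary valuation into pieces to which Proposition \ref{prop:cone} applies. This is the step that excludes the volume. As in the classical proofs of Hadwiger's theorems (see \cite[Section 6.4]{Schneider}), we start from the values on cylinders.
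\begin{lemma}\label{lem:hemispheres}
Let $e_1,\dots,e_d$ be an orthonormal basis of $E$ and $0\le k<d$. There are bounded linear operators $Q_v$ on $\Val_k(E)$, indexed by $v\in\{\pm e_1,\dots,\pm e_d\}$, whose sum is the identity and such that $Q_v\varphi(K)$ depends only on $\varphi$ and the set $K-[0,\infty)v$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$ all valuations are constant, and we take one operator to be the identity and the others to be zero. Let $k\ge1$, and write $E=H\times\R$ with $e:=e_d=(0,1)$. For $L\in\K(H)$, the function $s\mapsto\varphi(L\times[0,s])-\varphi(L\times\{0\})$ is continuous and additive on $[0,\infty)$. Hence
\[
\varphi(L\times[a,b])=\varphi(L\times\{0\})+(b-a)\varphi'(L),
\]
where $\varphi'\in\Val(H)$ depends linearly and continuously on $\varphi$. Scaling $L\times[0,1]$ shows that $\varphi'$ has degree $k-1<\dim H$. For $v\perp e$, the induction hypothesis lets us define
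\[
Q_v\varphi:=\widehat{Q_v\varphi'}.
\]
These valuations add up to $\widehat{\varphi'}$. They have the required property because $(K-[0,\infty)v)_\lambda=K_\lambda-[0,\infty)v$.

The remainder $\psi:=\varphi-\widehat{\varphi'}\in\Val_k(E)$ satisfies
\begin{equation}\label{eq:cylinder}
\psi(L\times[a,b])=\psi(L\times\{0\}).
\end{equation}
Let $\pi:E\to H$ be the projection. For $K\subset B_R$ put
\[
K_R^-:=(K-[0,\infty)e)\cap\{x_d\ge-R\},\qquad K_R^+:=(K+[0,\infty)e)\cap\{x_d\le R\}.
\]
If $R'>R$, then $K^-_{R'}$ is the union of $K_R^-$ and $\pi K\times[-R',-R]$, and these two bodies intersect in $\pi K\times\{-R\}$. By \eqref{eq:cylinder},
\[
Q_e\varphi(K):=\psi(K_R^-)
\]
does not depend on $R$. It follows that $Q_e\varphi$ is translation invariant and homogeneous of degree $k$. Since $K_R^-$ is the convex hull of $K$ and $\pi K\times\{-R\}$, it is continuous, with $\|Q_e\varphi\|\le C\|\varphi\|$. If $K\cup L$ is convex, inspection of each line parallel to $e$ shows $(K\cup L)_R^-=K_R^-\cup L_R^-$ and $(K\cap L)_R^-=K_R^-\cap L_R^-$. Hence $Q_e\varphi\in\Val_k(E)$, and its value at $K$ depends only on $K-[0,\infty)e$.

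Set $Q_{-e}\varphi:=\psi-Q_e\varphi$. We have $K_R^-\cap K_R^+=K$ and $K_R^-\cup K_R^+=\pi K\times[-R,R]$, so
\[
Q_{-e}\varphi(K)=\psi(K_R^+)-\psi(\pi K\times\{0\}).
\]
This depends only on $K+[0,\infty)e$.
\end{proof}

\subsection{Proof of Theorem \ref{main:localization}}
\begin{proof}[Proof of Theorem \ref{main:localization}]
1. Apply Proposition \ref{prop:cone} to the cone generated by $A\times\{-1\}$, which meets $S$ in $P(A)$. Fix $\theta\in C_c^\infty(V)$ with $\theta=1$ near $A$. For $\chi\in C^2(V)$, let $\tilde\chi\in C^2(S)$ be the extension of $(\theta\chi)\circ P^{-1}$ by zero, and define
\[
\chi\star\mu:=T^{-1}(\tilde\chi\star T\mu).
\]
By Theorem \ref{thm:T}, this is a continuous bilinear map and $\supp(\chi\star\mu)\subset A\cap\supp\chi$. If $\chi=1$, then $1-\tilde\chi$ vanishes near $P(A)$. Thus $(1-\tilde\chi)\star T\mu=0$ and $1\star\mu=\mu$.

2. The set $K-[0,\infty)v$ is determined by the restriction of $h_K$ to the half-space $\Gamma_v=\{y:\langle y,v\rangle\ge0\}$. Hence $\vsupp Q_v\varphi\subset\Gamma_v$ in Lemma \ref{lem:hemispheres}. Let $\star_v$ be the map that Proposition \ref{prop:cone} provides for $\Gamma_v$. Then
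\[
\chi\star'\varphi:=\sum_v\chi\star_vQ_v\varphi
\]
has all the required properties except equivariance. The group $\mathrm O(W)$ acts continuously on the Banach spaces $C^2(S)$ and $\Val_k(W)$, and it moves supports in the natural way. We may therefore average with respect to its Haar probability measure:
\[
\chi\star\varphi:=\int_{\mathrm O(W)}g^{-1}\big((g\chi)\star'(g\varphi)\big)\,dg .
\]
The integrand lies in the closed subspace $\Val_{k,\supp\chi}(W)$, and it equals $\varphi$ if $\chi=1$.
\end{proof}
\begin{proof}[Proof of Corollary \ref{cor:partition}]
Put $\varphi_i=\chi_i\star\varphi$ for a smooth partition of unity $(\chi_i)$ subordinate to the cover. For the second statement, cover $S$ by the $n+2$ open hemispheres centered at the vertices of an inscribed regular simplex, and let $g_i$ rotate the $i$-th of them onto $P(V)$. Theorem \ref{thm:T} then handles the components of degree $1\le k\le n$. The components of degree $0$ and $n+1$ are a constant and a multiple of the volume.
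\end{proof}

\section{Localization in open subsets}\label{sec:open}
Throughout this section $1\le k\le n$. For an open set $U\subset S$, let $\mathcal B(U)\subset\Val_{k,U}(W)$ be the linear subspace of valuations that have a local density supported in a compact subset of $U$. We will compute the quotient $\Val_{k,U}(W)/\mathcal B(U)$.

\subsection{Reduction to smooth valuations}
A valuation in $\Val_k(W)$ is \emph{smooth} if it is a smooth vector for the action of $\GL(W)$. Let $E_1,\dots,E_N$, $N=(n+1)^2$, be the maps $x\mapsto\langle x,e\rangle\xi$, where $e$ and $\xi$ run through an orthonormal basis of $W$. Put
\[
g(s):=(1+s_1E_1)\cdots(1+s_NE_N),\qquad s\in\R^N.
\]
For $0<\epsilon<1$ choose an even smooth probability density $\rho_\epsilon$ with support in $(-\epsilon,\epsilon)$, and define
\[
R_\epsilon\varphi(K):=\int_{\R^N}\varphi(g(s)K)\prod_{m=1}^N\rho_\epsilon(s_m)\,ds.
\]
The differential of $g$ at $0$ is bijective. For small $\epsilon$, the operator $R_\epsilon$ is thus the convolution with a smooth, compactly supported density on $\GL(W)$, and $R_\epsilon\varphi$ is smooth. We only consider such $\epsilon$.
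\begin{proposition}\label{prop:smoothing}
For $\varphi\in\Val_k(W)$, the valuation $\varphi-R_\epsilon\varphi$ has a local density $\Psi^\epsilon_\varphi$ that depends linearly on $\varphi$ and is supported in the closed $(N\arcsin\epsilon)$-neighborhood of $\vsupp\varphi$ in $S$. In particular, this neighborhood contains $\vsupp R_\epsilon\varphi$.
\end{proposition}
\begin{proof}
We have $R_\epsilon=R^N\circ\dots\circ R^1$, where $R^m\varphi(K):=\int\varphi((1+sE_m)K)\rho_\epsilon(s)\,ds$. By a telescoping sum, it suffices to prove the statement for a single $R^m$, with the $(\arcsin\epsilon)$-neighborhood.

Write $E_mx=\langle x,e\rangle\xi$, use this $e$ in the definition of $\Theta$, and set
\[
\eta:=G_0-\int G_{s\xi}\,\rho_\epsilon(s)\,ds\in\DC(W\times\R).
\]
The integral is a locally uniform limit of Riemann sums, which are support functions. The continuity of the polarization and Proposition \ref{prop:theta} give $\Theta_\eta\varphi=\varphi-R^m\varphi$.

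If $t\le-\epsilon|y|$, then all terms in $\eta(y,t)$ vanish. If $t\ge\epsilon|y|$, then $\eta(y,t)=\langle\xi,y\rangle\int s\rho_\epsilon(s)\,ds=0$. Thus $\supp\eta\subset\{|t|\le\epsilon|y|\}$, so $\supp\eta$ does not meet $\ker p$. Take a smooth function $\beta$ on $S(W\times\R)$ that equals $1$ near $\supp\eta$ and vanishes near $\ker p$, and put
\[
\Psi(\chi):=\Theta_{\beta\cdot(\chi\circ p)\cdot\eta}\,\varphi .
\]
This is linear in $\varphi$, bounded in $\chi$ by Lemma \ref{lem:product}, and $\Psi(1)=\varphi-R^m\varphi$. Apply Proposition \ref{prop:theta} with the cone generated by $\vsupp\varphi$. It shows that every point of $\vsupp\Psi(\chi)$ lies in $\supp\chi$ and is the direction of a vector $y+te$ with $y\in\vsupp\varphi$ and $|t|\le\epsilon$. The angle between this vector and $y$ is at most $\arcsin\epsilon$.
\end{proof}

\subsection{The homology class of a smooth valuation}
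We use the description of smooth valuations by the Rumin differential, which is due to Bernig and Br\"ocker \cite{BernigBroecker}. Consider $W\times S$ with the contact form $\alpha=\langle u,dx\rangle$. Its translation invariant forms make up the spaces
\[
\Omega^{l,k}:=\Omega^l(S)\otimes\Lambda^kW^*.
\]
We regard them as vector-valued forms on $S$. In particular, $d$ acts on the first factor, and supports are subsets of $S$. Integration over the normal cycle $\mathrm{nc}(K)$ assigns to $\omega\in\Omega^{n-k,k}$ the valuation
\[
\varphi_\omega(K):=\int_{\mathrm{nc}(K)}\omega
\]
in $\Val_k(W)$. The masses of $\mathrm{nc}(K)$ are bounded for $K\subset B_1$, so $\|\varphi_\omega\|\le C\|\omega\|_\infty$.

A form is \emph{vertical} if it is a multiple of $\alpha$. By Rumin \cite{Rumin}, for every $n$-form $\omega$ on an open subset of $W\times S$ there is a unique vertical form $\vartheta$ such that $D\omega:=d(\omega+\vartheta)$ is vertical. Uniqueness has the following consequences:
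\begin{itemize}
\item $D\omega=d\omega$ if $d\omega$ is vertical, and in general $\supp\vartheta\subset\supp d\omega$.
\item The construction commutes with contactomorphisms. Applying this to translations and dilations of $W$ shows that $\vartheta\in\Omega^{n-k,k}$ if $\omega\in\Omega^{n-k,k}$.
\end{itemize}
For $g\in\GL(W)$ with $\det g>0$, the contactomorphism $\tilde g(x,u)=(gx,g^{-T}u/|g^{-T}u|)$ maps $\mathrm{nc}(K)$ to $\mathrm{nc}(gK)$. Hence $\varphi_\omega(gK)=\varphi_{\tilde g^*\omega}(K)$.
\begin{theorem}[{\cite[Theorem 5.2.1]{AleskerMan}}, {\cite[Section 2.2]{KnoerrSmooth}}]\label{thm:forms}
The smooth valuations in $\Val_k(W)$ are exactly the $\varphi_\omega$ with $\omega\in\Omega^{n-k,k}$. Moreover, $\vsupp\varphi_\omega=\supp D\omega$.
\end{theorem}
In particular, $\varphi_\omega$ and $D\omega$ determine each other. If $\psi=\varphi_\omega$ belongs to $\Val_{k,U}(W)$, then $D\omega$ is a closed form with compact support in $U$, and we define
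\[
c_U(\psi):=[D\omega]\in H_c^{n-k+1}(U)\otimes\Lambda^kW^*\cong H_{k-1}(U)\otimes\Lambda^kW^* .
\]
The isomorphism is Poincar\'e duality, which is compatible with inclusions of open sets. Since $k-1<n$, the kernel of $H_{k-1}(U)\to H_{k-1}(S)$ is $\tilde H_{k-1}(U)$. As $D\omega$ is exact on $S$, it follows that $c_U(\psi)\in\tilde H_{k-1}(U)\otimes\Lambda^kW^*$.
\begin{lemma}\label{lem:class}
Every element of $\tilde H_{k-1}(U)\otimes\Lambda^kW^*$ is the class of a smooth valuation in $\Val_{k,U}(W)$. A smooth valuation $\psi\in\Val_{k,U}(W)$ belongs to $\mathcal B(U)$ if and only if $c_U(\psi)=0$.
\end{lemma}
\begin{proof}
Every such element is represented by a form $d\omega$ with compact support in $U$, where $\omega\in\Omega^{n-k,k}$ is defined on all of $S$. Then $D\omega=d\omega+d\vartheta$ with $\supp\vartheta\subset\supp d\omega$. Thus $\varphi_\omega\in\Val_{k,U}(W)$ has the given class.

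Now let $\psi=\varphi_\omega$. If $c_U(\psi)=0$, then $D\omega=d\omega'$ for some $\omega'\in\Omega^{n-k,k}$ with compact support in $U$. As $d\omega'$ is vertical, $D\omega'=D\omega$, and so $\psi=\varphi_{\omega'}$. The map $\chi\mapsto\varphi_{\chi\omega'}$ is a local density of $\psi$ supported in $\supp\omega'$.

Conversely, let $\psi\in\mathcal B(U)$. By Lemma \ref{lem:cut}, $\psi$ is a finite sum of continuous valuations $\varphi_i\in\Val_{k,U_i}(W)$, where the $U_i\subset U$ are open spherical caps. For small $\epsilon$, each $R_\epsilon\varphi_i$ is a smooth element of $\Val_{k,U_i}(W)$. Its class vanishes because $U_i$ is contractible. Hence $c_U(R_\epsilon\psi)=0$.

On the other hand, $R_\epsilon\psi=\varphi_{\omega_\epsilon}$, where $\omega_\epsilon$ is the corresponding average of the forms $\tilde g(s)^*\omega$. The same average of the forms $\tilde g(s)^*D\omega$ equals $D\omega_\epsilon$. Therefore $D\omega_\epsilon\to D\omega$ uniformly as $\epsilon\to0$, with supports in a fixed compact subset of $U$. For every closed $(k-1)$-form $\theta$ on $U$ we obtain
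\[
\int_U\theta\wedge D\omega=\lim_{\epsilon\to0}\int_U\theta\wedge D\omega_\epsilon=0\quad\text{in }\Lambda^kW^*.
\]
By Poincar\'e duality, $c_U(\psi)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main:obstruction}}
\begin{proof}[Proof of Theorem \ref{main:obstruction}]
Let $\varphi\in\Val_{k,U}(W)$. By Proposition \ref{prop:smoothing}, there is a smooth $\psi\in\Val_{k,U}(W)$ with $\varphi-\psi\in\mathcal B(U)$. We set $c_U(\varphi):=c_U(\psi)$. Lemma \ref{lem:class} shows that this does not depend on $\psi$, and that $c_U$ is a surjective linear map with kernel $\mathcal B(U)$. It is compatible with inclusions since $\mathcal B(U)\subset\mathcal B(U')$ for $U\subset U'$. This proves the first statement and the necessity of the condition in the second.

Assume that this condition holds. As the maps $c_{U_i}$ are surjective, there are finitely many $\psi_i\in\Val_{k,U_i}(W)$ with $c_U(\varphi-\sum_i\psi_i)=0$. Then $\varphi-\sum_i\psi_i\in\mathcal B(U)$, and Lemma \ref{lem:cut} completes the proof.
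\end{proof}
The same tools describe how far the decomposition in Corollary \ref{cor:partition} is from being unique.
\begin{proposition}\label{prop:relations}
Let $1\le k\le n-1$, and let $U_1,\dots,U_m$ be contractible open sets covering $S$. If $\varphi_i\in\Val_{k,U_i}(W)$ and $\sum_i\varphi_i=0$, then there are $\varphi_{ij}=-\varphi_{ji}\in\Val_{k,U_i\cap U_j}(W)$ with $\varphi_i=\sum_j\varphi_{ij}$.
\end{proposition}
\begin{proof}
Take a smooth partition of unity $(\chi_i)$ subordinate to the cover. Choose $\epsilon$ so small that $R_\epsilon\varphi_i$ and $\Psi^\epsilon_{\varphi_i}$ are supported in compact subsets of $U_i$. As in the proof of Lemma \ref{lem:class}, $R_\epsilon\varphi_i=\varphi_{\omega_i}$, where $\omega_i$ has compact support in $U_i$ and $d\omega_i=D\omega_i$. Since $\sum_iR_\epsilon\varphi_i=0$, the form $\sum_i\omega_i$ is closed. As $0<n-k<n$, it equals $d\theta$ for some $\theta\in\Omega^{n-k-1,k}$.

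The forms $\omega_i':=\omega_i-d(\chi_i\theta)$ are supported in $U_i$, represent $R_\epsilon\varphi_i$, and add up to zero. Set
\[
\varphi_{ij}:=\Psi^\epsilon_{\varphi_i}(\chi_j)-\Psi^\epsilon_{\varphi_j}(\chi_i)+\varphi_{\chi_j\omega_i'-\chi_i\omega_j'} .
\]
This valuation is supported in $U_i\cap U_j$. Since $\sum_j\Psi^\epsilon_{\varphi_j}=0$ by linearity, we obtain $\sum_j\varphi_{ij}=(\varphi_i-R_\epsilon\varphi_i)+R_\epsilon\varphi_i=\varphi_i$.
\end{proof}

\section{Compact sets that occur as supports}\label{sec:supports}
\subsection{Isolated points}
By \cite[Theorem 2]{KnoerrSupport}, every $\mu\in\VConv_k(V)$, $k\geq1$, has a Goodey--Weil distribution $\GW(\mu)$ on $V^k$. It has compact support $\{(x,\dots,x):x\in\supp\mu\}$, and on tensor products of smooth convex functions it agrees with the polarization $\bar\mu$. The necessary condition in Theorem \ref{main:supports} follows quickly from the results of that paper.
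\begin{lemma}\label{lem:isolated}
If $k\ge2$ and $\mu\in\VConv_k(V)$, then $\supp\mu$ has no isolated points.
\end{lemma}
\begin{proof}
Suppose that $B\cap\supp\mu=\{x_0\}$ for an open ball $B$, and let $\phi_2,\dots,\phi_k\in C_c^\infty(B)$. These functions are differences of smooth convex functions. Extending $\bar\mu$ multilinearly, we obtain $\nu:=\bar\mu(\cdot,\phi_2,\dots,\phi_k)\in\VConv_1(V)$ with
\[
\GW(\nu)(\phi_1)=\GW(\mu)(\phi_1\otimes\dots\otimes\phi_k).
\]
This vanishes if $x_0\notin\supp\phi_1$, so $\supp\nu\subset\{x_0\}$. A valuation supported in one point is constant \cite[Proposition 6.4]{KnoerrSupport}, so $\nu=0$. Hence $\GW(\mu)$ vanishes on $B^k$, which contradicts $x_0\in\supp\mu$.
\end{proof}

\subsection{A valuation with totally disconnected support}
Let $1\le k\le n-1$. We will cut a Hessian valuation along infinitely many hypersurfaces, which are so wrinkled that the cuts cost almost nothing.

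For a symmetric matrix $M$, let $\sigma_k(M)$ be the sum of its principal $k$-minors, and let $\tau(M)$ be the gradient of $\sigma_{k+1}$ at $M$. Computing in an orthonormal basis that contains the unit vector $v$ gives
\begin{equation}\label{eq:newton}
\langle\tau(M)v,v\rangle=\sigma_k(M|_{v^\perp}),\qquad\tr\tau(M)=(n-k)\sigma_k(M),
\end{equation}
where $M|_{v^\perp}$ is the restriction of the quadratic form. In particular, $\tau(M)\ge0$ if $M\ge0$.

Let $\mathcal F$ be the set of smooth, convex, $1$-Lipschitz functions on $V$, and write $H_f$ for the Hessian. For $f\in\mathcal F$, the map $x\mapsto x+\nabla f(x)$ is injective, sends $B_R$ into $B_{R+1}$, and has Jacobian at least $\sigma_k(H_f)$. Thus
\begin{equation}\label{eq:mass}
\int_{B_R}\sigma_k(H_f)\,dx\le\vol(B_{R+1}).
\end{equation}
The analogous bound holds for the restriction of $f$ to any affine hyperplane. For a compact set $Z\subset V$ and a unit vector $v$, put
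\[
m_v(Z):=\inf_{O\supset Z\text{ open}}\ \sup_{f\in\mathcal F}\int_O\langle\tau(H_f)v,v\rangle\,dx .
\]
\begin{lemma}\label{lem:slabs}
Let the compact set $Z\subset B_R$ be covered by finitely many hyperplanes whose unit normals $\nu_j$ satisfy $|\nu_j-v|\le\delta$. Then $m_v(Z)\le C\delta^2$, where $C$ depends only on $n$ and $R$.
\end{lemma}
\begin{proof}
Let $O$ be the set of interior points of $B_{R+1}$ at distance less than $\epsilon$ from one of the $N$ hyperplanes. Divide $O$ into Borel sets $O_j$ within distance $\epsilon$ of the $j$-th hyperplane. For $\tau=\tau(H_f)\ge0$ we have
\[
\langle\tau v,v\rangle\le2\langle\tau\nu_j,\nu_j\rangle+2\delta^2\tr\tau .
\]
By \eqref{eq:newton}, Fubini's theorem and \eqref{eq:mass} in the hyperplanes orthogonal to $\nu_j$, the integral of $\langle\tau\nu_j,\nu_j\rangle$ over $O_j$ is at most $C\epsilon$. The integral of $\tr\tau$ over $O$ is at most $C$. Hence $m_v(Z)\le CN\epsilon+C\delta^2$, and we let $\epsilon\to0$.
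\end{proof}
Let $Z_1,Z_2,\dots$ be an enumeration of the sets $\{x\in[0,1]^n:x_j=q\}$ with $1\le j\le n$ and $q\in\mathbb Q\cap[0,1]$. For homeomorphisms of $V$ we use the distance
\[
d(g,g'):=\|g-g'\|_\infty+\|g^{-1}-g'^{-1}\|_\infty .
\]
\begin{lemma}\label{lem:wrinkle}
There is a homeomorphism $g$ of $V$ with $m_{e_i}(g(Z_l))=0$ for all $l$ and all standard basis vectors $e_i$.
\end{lemma}
\begin{proof}
The homeomorphisms commuting with the translations by $\mathbb Z^n$ form a complete metric space with respect to $d$. Let $\mathcal H$ be the closure of the set of its piecewise affine elements. By Baire's theorem it suffices to show that
\[
\{g\in\mathcal H:m_{e_i}(g(Z_l))<\epsilon\}
\]
is open and dense in $\mathcal H$ for all $i$, $l$ and $\epsilon>0$. It is open because an open set containing $g(Z_l)$ also contains $g'(Z_l)$ for $g'$ close to $g$.

For density, let $g$ be piecewise affine. Then $g(Z_l)$ lies in a ball $B_R$ and in finitely many hyperplanes $\{\langle x,\nu_j\rangle=a_j\}$. Choose a unit vector $w\perp e_i$ with $\langle w,\nu_j\rangle\ne0$ for every $\nu_j$ that is not parallel to $e_i$. For positive integers $M$ and $N$ consider the shear
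\[
s(x):=x+z(x_i)w,\qquad z(t):=M\operatorname{dist}(t,N^{-1}\mathbb Z).
\]
Its inverse is $x\mapsto x-z(x_i)w$, and $s\circ g\in\mathcal H$. The set $s(g(Z_l))$ is covered by finitely many hyperplanes with normals $\nu_j\pm M\langle w,\nu_j\rangle e_i$. Given $\delta>0$, choose $M$ so large that each of them has a unit normal within distance $\delta$ of $e_i$. As $N\to\infty$, we have $d(s\circ g,g)\to0$, since $g^{-1}$ is uniformly continuous. For large $N$, Lemma \ref{lem:slabs} applied in $B_{R+1}$ gives $m_{e_i}(s(g(Z_l)))\le C\delta^2$, which is less than $\epsilon$ for small $\delta$.
\end{proof}
\begin{proposition}\label{prop:cantor}
Let $1\le k\le n-1$. There are a homeomorphism $g$ of $V$ and a non-zero $\mu\in\VConv_k(V)$ such that $g^{-1}(\supp\mu)\subset((0,1)\setminus\mathbb Q)^n$.
\end{proposition}
\begin{proof}
By \cite{AleskerMA,CLMHessian}, for every $b\in C_c(V)$ there is $\mu_b\in\VConv_k(V)$ with $\mu_b(f)=\int b\,\sigma_k(H_f)\,dx$ for smooth convex $f$. This formula shows that $\supp\mu_b\subset\supp b$.

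Take $g$ from Lemma \ref{lem:wrinkle} and a non-zero continuous function $b_0:V\to[0,1]$ with compact support in $g((0,1)^n)$. Let $f_0(x)=\sqrt{1+|x|^2}$ and fix $0<\epsilon<\mu_{b_0}(f_0)$. Since $k\le n-1$, equation \eqref{eq:newton} gives $\sigma_k(H_f)\le\sum_i\langle\tau(H_f)e_i,e_i\rangle$. Hence there are open sets $O_l\supset g(Z_l)$ with
\[
\int_{O_l}\sigma_k(H_f)\,dx\le2^{-l}\epsilon\qquad\text{for all }f\in\mathcal F.
\]
Choose continuous functions $\beta_l:V\to[0,1]$ that vanish near $g(Z_l)$ and equal $1$ outside $O_l$, and set $b_l:=\beta_lb_{l-1}$. Then
\[
|\mu_{b_l}(f)-\mu_{b_{l-1}}(f)|\le2^{-l}\epsilon\qquad\text{for all }f\in\mathcal F.
\]

The functions in a compact subset of $\Conv(V,\R)$ have a common Lipschitz constant $L$ on an open ball containing $\supp b_0$. On this ball, each of them agrees with the supremum of its supporting affine functions at points of the ball. This supremum is convex and $L$-Lipschitz on $V$, so its mollifications belong to $L\mathcal F$. Thus $|\mu_{b_l}-\mu_{b_{l-1}}|\le2^{-l}\epsilon L^k$ on the compact subset, and $\mu_{b_l}$ converges to some $\mu\in\VConv_k(V)$.

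As $f_0\in\mathcal F$, we have $\mu(f_0)\ge\mu_{b_0}(f_0)-\epsilon>0$. For every $l$, the valuations $\mu_{b_j}$ with $j\ge l$ are supported in $\supp b_l$, and hence so is $\mu$. Therefore $\supp\mu$ lies in $g((0,1)^n)$ and misses every $g(Z_l)$.
\end{proof}

\subsection{Proof of Theorem \ref{main:supports}}
We now move a given set so that it contains many small copies of the support just constructed. The technique is classical, compare \cite{OxtobyUlam}, and we include the details.
\begin{lemma}\label{lem:move}
Let $n\ge2$, let $X\subset((0,1)\setminus\mathbb Q)^n$ be compact, and let $A\subset V$ be a closed set without isolated points that meets $(0,1)^n$. There is a homeomorphism $u$ of $V$, equal to the identity outside $(0,1)^n$, with $u(X)\subset A$.
\end{lemma}
\begin{proof}
The set $X$ misses the boundaries of all dyadic cubes. Starting from $F_0=[0,1]^n$, we can therefore choose finite unions $F_m$ of disjoint closed boxes with sides at most $2^{-m}$ such that $X\subset\operatorname{int}F_m$ and $F_m\subset\operatorname{int}F_{m-1}$. We construct homeomorphisms $u_0=\mathrm{id},u_1,\dots$ such that, for $m\ge1$ and every box $Q$ of $F_m$, the set $u_m(Q)$ has diameter at most $2^{-m}$ and its interior meets $A$.

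Let $Q$ be a box of $F_{m-1}$, and let $Q_1,\dots,Q_r$ be the boxes of $F_m$ in it. As $A$ has no isolated points, there are distinct points $x_1,\dots,x_r\in\operatorname{int}Q\cap u_{m-1}^{-1}(A)$. As $n\ge2$, some homeomorphism supported in $\operatorname{int}Q$ takes the center of each $Q_i$ to $x_i$. We precompose it with radial contractions of the $Q_i$ towards their centers, supported in disjoint, slightly larger boxes. This gives a homeomorphism that maps each $Q_i$ onto an arbitrarily small neighborhood of $x_i$. Doing so in every $Q$ defines a homeomorphism $w$, and we set $u_m:=u_{m-1}\circ w$.

For $l\ge m$ we have $u_l=u_m$ outside $F_m$, and $u_l(Q)=u_m(Q)$ for every box $Q$ of $F_m$. Hence $u_l$ converges uniformly to a map $u$ with $u=u_m$ outside $F_m$ and $u(Q)\subset u_m(Q)$. Two distinct points do not share a box of $F_m$ for large $m$, so $u$ is injective. It is the identity outside $(0,1)^n$, and thus a homeomorphism by invariance of domain. Finally, $u(X)\subset A$ because $A$ is closed.
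\end{proof}
\begin{corollary}\label{cor:ball}
Let $1\le k\le n-1$, let $A\subset V$ be a compact set without isolated points, and let $B$ be an open ball meeting $A$. There are a homeomorphism $w$ of $V$, equal to the identity outside $B$, and a non-zero $\nu\in\VConv_k(V)$ with $\supp\nu\subset w(A\cap B)$.
\end{corollary}
\begin{proof}
Transport the homeomorphism and the valuation of Proposition \ref{prop:cantor} by a dilation and a translation. We obtain $g$ and $\nu$ with the same properties such that $g([0,1]^n)\subset B$ and $g$ maps the center of the cube into $A$. Apply Lemma \ref{lem:move} to $g^{-1}(\supp\nu)$ and $g^{-1}(A)$, and put $w:=g\circ u^{-1}\circ g^{-1}$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main:supports}]
By Lemma \ref{lem:isolated}, the second condition implies the first. Conversely, let $A$ have no isolated points and let $\epsilon>0$. Fix an open ball $B_0\supset A$ and a base $O_1,O_2,\dots$ of non-empty relatively open subsets of $A$. The homeomorphisms of $V$ that equal the identity outside $B_0$ form a complete metric space with respect to $d$. Starting from $h_0=\mathrm{id}$, we construct elements $h_m$ of this space and valuations $\nu_m\in\VConv_k(V)$ as follows.

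Let $Y_m:=\bigcup_{j<m}\supp\nu_j$. If $h_{m-1}(O_m)$ meets $Y_m$, put $h_m:=h_{m-1}$ and $\nu_m:=0$. Otherwise choose an open ball $B\subset B_0\setminus Y_m$ with
\[
\emptyset\ne B\cap h_{m-1}(A)\subset h_{m-1}(O_m).
\]
Apply Corollary \ref{cor:ball} to $h_{m-1}(A)$ and $B$ to obtain $w$ and $\nu_m$, and put $h_m:=w\circ h_{m-1}$. Then $\emptyset\ne\supp\nu_m\subset h_m(O_m)$. Since $h_{m-1}^{-1}$ is uniformly continuous, we can take $B$ so small that $d(h_m,h_{m-1})\le2^{-m}\epsilon$.

The $h_m$ converge to a homeomorphism $h$ with $d(h,\mathrm{id})\le\epsilon$. All modifications after step $j$ fix $\supp\nu_j$ pointwise, so $h^{-1}=h_m^{-1}$ on $\supp\nu_j$ for $m\ge j$. Consequently every $\nu_j$ is supported in $h(A)$, and every $h(O_m)$ meets the support of some $\nu_j$.

Thus, for every $m$, the valuations supported in $h(A\setminus O_m)$ form a proper closed subspace of the Banach space $\VConv_{k,h(A)}(V)$. By Baire's theorem, some $\mu$ lies in none of these subspaces. Its support is closed and dense in $h(A)$, so $\supp\mu=h(A)$.
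\end{proof}
Let us check that the range of degrees cannot be enlarged. For $k=1$, the valuation $f\mapsto f(x)+f(-x)-2f(0)$ has finite support. For $k=n\ge2$, every $\mu\in\VConv_n(V)$ is given on smooth functions by $\int\zeta\det H_f\,dx$ with $\zeta\in C_c(V)$ \cite{CLMDecomposition}. Evaluating $\GW(\mu)$ on one test function and $n-1$ quadratic forms shows that all second derivatives of $\zeta$ vanish outside $\supp\mu$. If $\supp\mu$ is totally disconnected, its complement is connected and dense, and so $\zeta=0$. Hence no Cantor set is a support in degree $n$.

\end{document}
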